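# Kinks of the (1+1)-dimensional φ⁶ model separate after a collision at every velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the head-on collision of two φ⁶ kinks in the topological sector (−1,0,1). For every initial velocity 0 < v < 1 we prove that the kinks come out of the collision and that the region of the middle vacuum grows linearly in time. No critical velocity changes this outcome. Such a statement was previously known only for sufficiently small v. The proof combines a collective coordinate description of the approach, with explicit error bounds, and inequalities for the momentum flux through light rays.

## I. Introduction

Collisions of kinks in non-integrable field theories are known mostly from simulations and from collective coordinate models. In the φ⁶ model, kink–antikink pairs show capture, escape windows and critical velocities [1,2]. Two kinks in the sector (−1,0,1) repel each other and appear to behave more simply.

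Gani, Kudryavtsev and Lizunova [3] studied this sector with one collective coordinate and by numerical integration. Their effective model gave a critical velocity above the speed of light. They found no threshold in the field equation, and conjectured one close to v = 1, separating reflection from passage. They also noted that these two regimes are hard to tell apart.

Chen and Jendrej [4] constructed the incoming two-kink solution for every v and pointed to its collision as an open problem. Moutinho [5] proved that for sufficiently small v the kinks separate, and that the collision is elastic up to $O(v^k)$ for every k. This is the closest earlier result. Ultrarelativistic collisions in periodic potentials have been treated by a formal expansion in 1/γ [6]. To our knowledge, no theorem describes the outcome at intermediate or large velocities.

Conservation laws do not settle the question, since they allow the kinks to give all their kinetic energy to radiation. We show that this never happens.

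Several ingredients are standard: the Bogomolny decomposition [7], the monotonicity of the half-line momentum (also used in [5]), Morawetz multipliers, and the construction of multi-solitons by compactness [8]. Our trial profile is modelled on the sine-Gordon two-kink solution [9].

Section II states the theorem, and Sec. III collects identities on light rays. Section IV controls the approach of the kinks. Section V treats the collision in three ranges of velocity. All numerical constants below are values of elementary functions or integrals.

## II. The φ⁶ model and the main result

The field obeys
$$\varphi_{tt}-\varphi_{xx}+U'(\varphi)=0,\qquad U=\tfrac12W'^2,\qquad W=\tfrac12\varphi^2-\tfrac14\varphi^4 .$$
We write $m=W''=1-3\varphi^2$. The kink $H(y)=(1+e^{-2y})^{-1/2}$ satisfies $H'=W'(H)$ and has mass $M=1/4$. Put
$$\gamma=(1-v^2)^{-1/2},\qquad s=\gamma v,\qquad \lambda=\gamma+s,$$
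$$\Phi=H_+-H_-,\qquad H_\pm=H(\pm\gamma x+st).$$

Finite-energy solutions are global. By [4], exactly one solution $\varphi_v$ has $(\varphi_v-\Phi,\partial_t(\varphi_v-\Phi))\to0$ exponentially in $H^1\times L^2$ as $t\to-\infty$. Let $\varphi^{t_0}$ denote the solution with the Cauchy data of Φ at time $t_0$. These are the initial conditions of [3], with half-distance about $v|t_0|$.

All these solutions are odd in x. We therefore work on $x>0$, with $\varphi(t,0)=0$ and $\varphi(t,\infty)=1$. Norms are those of $L^2(0,\infty)$.

A collective coordinate can be defined on the exact solution by
$$a(t)=\int_0^\infty(1-\varphi^2)^2dx .$$
For $\varphi=H(x-x_0)$ with large $x_0$ it equals $x_0-\frac12+o(1)$. In general it differs from the measure of $\{x>0:\varphi^2\le\frac12\}$ by at most $6\|W'\|^2$, which is bounded by the energy.

**Theorem.** *For every $v\in(0,1)$ there are $\delta>0$ and $t_1$ such that*
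$$\dot a(t)\ge\delta\qquad\text{for all }t\ge t_1 .$$
*This holds for $\varphi_v$, and for $\varphi^{t_0}$ whenever $t_0$ is sufficiently negative. In particular, the set $\{x>0:\varphi^2\le\frac12\}$ has measure at least $\delta t-\mathrm{const}$. As $v\to1$ one can take $\delta=1-O(\lambda^{-1}\log^4\lambda)$.*

## III. Light-cone momenta

The identities of this section are derived for smooth solutions and extend to finite energy by approximation. Set
$$p=\varphi_x+\varphi_t,\qquad q=\varphi_x-\varphi_t,\qquad e_-=\tfrac12p^2+U,\qquad e_+=\tfrac12q^2+U .$$
Then
$$\partial_te_-=\partial_x(\tfrac12p^2-U),\qquad \partial_te_+=-\partial_x(\tfrac12q^2-U).\tag{1}$$
Let E and $P=-\int\varphi_t\varphi_x\,dx$ be the energy and momentum of the half-line, and put
$$P^\pm=\int e_\pm dx=E\pm P,\qquad Z=\tfrac12\int x(e_++e_-)\,dx .$$
Equation (1) gives
$$\dot E=0,\qquad \dot P=\tfrac12\varphi_x(t,0)^2\ge0,\qquad \dot Z=P .$$
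For $\varphi_v$ we have $E=M\gamma$. We write $P=-Ms+I(t)$ with $I\ge0$, so that $P^-=M\lambda-I$ and $P^+=M/\lambda+I$.

Since $\int W'\varphi_x\,dx=M$ and $W'p\le e_-$,
$$\dot a=-4\int W'\varphi_t\,dx=1-4\int W'p\,dx\ \ge\ 1-P^-/M .\tag{2}$$
As $P^-$ is nonincreasing, **it suffices to find one time at which $P^-<M$.**

We also record that $\|\varphi_x\|\|W'\|\ge M$ and $\|\varphi_x\|^2+\|W'\|^2\le2E$ imply
$$\|\varphi_x\|^2\le E+\sqrt{E^2-M^2}.\tag{3}$$
The right side equals $\lambda/4$ when $E=M\gamma$.

The *outgoing ray* from time u consists of the points $(u+x,x)$, and the *incoming ray* to time w of the points $(w-x,x)$, with $x\ge0$.

**Lemma 1.** *Let Z be finite. On the outgoing ray from u we have $\varphi\to1$ and*
$$\int p^2dx=P^-(u),\qquad \int W'^2dx\le P^+(u),\qquad \int xp^2dx\le Z(u).\tag{4}$$
*If this ray meets the incoming ray to w at $x=x_*$, then*
$$P^-(w)=\int_0^{x_*}\!W'^2\big|_{\rm in}dx+\int_{x_*}^\infty\! p^2\big|_{\rm out}dx,\qquad P^+(w)\ge\int_0^{x_*}\!q^2\big|_{\rm in}dx+\int_{x_*}^\infty\! W'^2\big|_{\rm out}dx.\tag{5}$$

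*Proof.* Integrate $e_-$, $e_+$ and $\frac12[(x+t-u)e_-+(x-t+u)e_+]$ over $x>t-u$. All three densities are nonnegative there. By (1), the time derivatives of the integrals are $-p^2$, $-W'^2$ and $-xp^2$, evaluated on the ray. This proves (4) with inequalities.

The third integral also gives $\int_{x>t-u}e_-\,dx\le Z(u)/(t-u)\to0$. Hence the first relation is an equality. Moreover $\int_{x>t-u}|W'\varphi_x|\,dx\to0$, so $\varphi\to1$ on the ray.

Finally, integrating (1) over the triangle between the rays gives
$$P(w)-P(u)=\int_0^{x_*}\big(p^2|_{\rm out}-W'^2|_{\rm in}\big)dx=\int_0^{x_*}\big(q^2|_{\rm in}-W'^2|_{\rm out}\big)dx .$$
Together with (4), this is (5). ∎

## IV. Collective coordinates for the approach

We impose the ansatz on the derivatives of the field. Define
$$z=\frac{\sqrt2}{v}e^{st},\qquad b=\frac{\sqrt2\,sz}{1+z^2},\qquad \sigma=s\,\frac{1-z^2}{1+z^2},\qquad \Gamma=\sqrt{1+\sigma^2},\qquad V=\sigma/\Gamma .$$
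These satisfy $\dot b=\sigma b$, $\dot\sigma=-2b^2$ and $\sigma^2+2b^2=s^2$. Put
$$G=(1-\varphi^2)\sqrt{b^2+\Gamma^2\varphi^2},\qquad n=\frac{\Gamma\varphi}{\sqrt{b^2+\Gamma^2\varphi^2}},\qquad R=\varphi_t-\sigma W',\qquad S=\varphi_x-G .$$
We have $G^2=\Gamma^2W'^2+b^2(1-\varphi^2)^2$ and $G_\varphi=n(\Gamma^2m-2b^2)/\Gamma$. Using these, the field equation becomes exactly
$$R_t=S_x-\sigma mR+G_\varphi S,\qquad S_t=R_x-G_\varphi R+\sigma mS+f,\qquad f=\sigma b^2nW'/\Gamma,\tag{6}$$
with $R(t,0)=0$. We measure the error by
$$N^2=\int(R^2+S^2-2\kappa RS)\,dx,\qquad \kappa=Vh(x),\qquad h=\min(0.13\lambda x,\,0.6).$$

We use two ranges of parameters and times:

- **(A)** $\lambda\le2$ and $z\le\frac12$. Here $\kappa\le0.36$, and we set $\nu=\frac54$, $c=0.73$.
- **(B)** $\lambda\ge2$, $z\le1$ and $b\le0.1$. Here $\kappa\le0.6$, and we set $\nu=\frac32$, $c=1.01$.

In both ranges $b^2\le0.18$ and $\lambda/\Gamma\le2.02$. Also $\|R\|,\|S\|\le1.072N$ in (A) and $\|R\|,\|S\|\le1.25N$ in (B).

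**Lemma 2.** *As $t_0\to-\infty$, $\varphi^{t_0}\to\varphi_v$ locally uniformly, with weak convergence of the first derivatives at each time. In (A) and (B), $\varphi_v$ satisfies $n\ge-1/31$ and*
$$N\le c\,b^2\Gamma^{-3/2}.\tag{7}$$

*Proof.* **Initial error.** Let $\varepsilon=e^{st}$. We have
$$H_+H_-=\varepsilon^2\sqrt{(1-H_+^2)(1-H_-^2)},$$
$$\Phi_t=sW'(\Phi)-3sH_+H_-\Phi,\qquad \Phi_x=\gamma(H_++H_-)(1-\Phi^2-H_+H_-).$$
Since $b^2=4\gamma^2\varepsilon^2+O(\varepsilon^4)$, also $b^2+\Gamma^2\Phi^2=\gamma^2(H_++H_-)^2+O(\varepsilon^2H_+^2)$ on $x\ge0$. Hence Φ has $N=O(b^2)$ as $t\to-\infty$.

We now estimate $\varphi^{t_0}$ for as long as $\Gamma\|S\|^2\le b^2/8$.

**Range of the field.** We use $S^2\ge-4G\varphi_x$. Integration over an interval on which φ rises above 1 gives $\varphi^2\le1+\|S\|/\sqrt\Gamma\le7/6$. Integration over an interval on which φ falls from 0 to $-d$ gives $4b(d-d^3/3)\le\|S\|^2$. Therefore $\varphi\ge-b/(31\Gamma)$ and $n\ge-1/31$.

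By (3), $\varphi^2\le(\lambda/4+o(1))x$, so $h\ge\min(0.515\varphi^2,0.6)$. It follows that
$$(1-h)(3\varphi^2-1)\le1 .\tag{8}$$

**Energy identity.** From (6) and $\kappa(0)=0$,
$$\frac{d}{dt}N^2=\int\big[2\Lambda(S^2-R^2)+\kappa_x(R^2+S^2)-2\kappa_tRS+2f(S-\kappa R)\big]dx,$$
where
$$\Lambda=\sigma m-\kappa G_\varphi=\sigma\big[(1-hn)m+2hn\,b^2/\Gamma^2\big].$$
For $\varphi\ge0$ the bracket is a convex combination of two numbers not exceeding 1. For $\varphi>0$ it exceeds $(1-h)m$ by $h(1-n)(1-\varphi^2+2\varphi^2/n)\ge0$. By (8), $|\Lambda|\le\sigma$ for $\varphi\ge0$. For $\varphi<0$ the bound on n gives $|\Lambda|\le1.02\sigma$.

In the variables $\sqrt{(1\mp\kappa)/2}\,(S\pm R)$, the density of $N^2$ is a sum of two squares. Diagonalizing the first two terms of the identity, and using $\kappa_x\le0.27\sigma$, bounds their contribution to $\dot N/N$ by
$$\sigma\,\sup_x\frac{0.27+\sqrt{0.27^2\kappa^2+4(1.02)^2(1-\kappa^2)}}{2(1-\kappa^2)}\le\nu\sigma .$$
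The third term contributes at most
$$\frac{0.3|\dot V|}{1-0.6V}\le\frac38\frac{|\dot\sigma|}{\Gamma^2},$$
because $\Gamma-0.6\sigma\ge0.8$.

The last term contributes at most $\|f\|$ to $\dot N$. Now
$$\Gamma\|nW'\|^2=\int n^3W'(\varphi_x-S)\,dx\le M+\|nW'\|\|S\|,$$
so $\|nW'\|\le\frac12\Gamma^{-1/2}+\|S\|/\Gamma$. Since $\dot\Gamma=-2\sigma b^2/\Gamma$, we obtain
$$\|f\|\le\tfrac12\sigma b^2\Gamma^{-3/2}+\tfrac58N|\dot\Gamma|/\Gamma .$$
Thus $\tilde N=\Gamma^{3/2}N$ satisfies
$$\dot{\tilde N}\le\big(\nu\sigma+\tfrac38|\dot\sigma|/\Gamma^2\big)\tilde N+\tfrac12\sigma b^2 .$$
With $b_0=b(t_0)$, integration gives
$$\tilde N\le e^{\frac38(\arctan s-\arctan\sigma)}\,\frac{b^2}{2(2-\nu)}+O(b_0^{2-\nu}b^\nu).\tag{9}$$
The exponential is at most 1.087 in (A) and 1.01 in (B). So the first term is at most $cb^2$. For very negative $t_0$ this gives $\Gamma\|S\|^2\le0.12b^2$. By continuity, (9) holds throughout (A) and (B).

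**The limit.** Both $\varphi^{t_0}(t,\cdot)$ and $\Phi(t,\cdot)$ solve $\varphi_x=G+S$ with $\varphi(0)=0$ and $\|S\|=O(b^2)$, uniformly in $t_0$. Until φ reaches 0.9 we have $G\ge0.19b$, and hence
$$\int_0^{\varphi(x)}d\varphi/G=x+O(b\sqrt x).$$
That level is reached at $x=O(|t|)$. Beyond it both functions stay above 0.8, where $G_\varphi$ is negative and bounded away from zero. There their difference obeys a damped linear equation.

Consequently $\varphi^{t_0}-\Phi$ and its time derivative are $O(b|t|)$ in $H^1\times L^2$ for large negative $t\ge t_0$. Every limit point given by the energy bound and the Arzelà–Ascoli theorem is therefore a solution that tends to Φ exponentially. By uniqueness it is $\varphi_v$. Inequality (7) follows from (9) by weak lower semicontinuity. ∎

**Lemma 3.** *For $\varphi_v$, in (A) at $z=\frac12$,*
$$Z/M\le\log(1/v)+1.06 .\tag{10}$$
*In (B), with $Q:=2sI$,*
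$$Z/M\le\log\frac{2\gamma}{b}-0.48,\qquad Q\le\frac s\sigma\,\frac{b^2}2\Big(1+\frac{3b}\Gamma\Big)^2.\tag{11}$$

*Proof.* We have $\dot Z=P=-\sigma M-\int R\varphi_x\,dx$. Since $\int yH'^2dy=-M/2$, the initial value for $\varphi^{t_0}$ is $Z(t_0)/M=\log(2\gamma/b_0)-\frac12+o(1)$.

Integrate in time, using (3), (9) and $\int b^2dt=(s-\sigma)/2$, and pass to the limit. The result is
$$Z/M\le\log\frac{2\gamma}b-\frac12+c'\sqrt\lambda\,(s-\sigma)\,\Gamma^{-3/2},$$
where $c'=1.072c$ in (A) and $c'=1.25c$ in (B).

In (A), at $z=\frac12$, we have $\sigma=0.6s$ and $b^2=0.32s^2$. The first two terms are then at most $\log(1/v)+0.763$. The last is largest at $\lambda=2$, where it is below 0.29. In (B) we have $s-\sigma\le0.0135$ and $\Gamma\ge1.2419$, and the last term is below 0.02.

To bound Q, put $\beta=G-\Gamma W'=(1-n)G$. Expanding the squares gives
$$\Gamma\int\big[R^2+(S+\beta)^2-2VR(S+\beta)\big]dx=2(\Gamma E+\sigma P-M)\ge2\sigma I,$$
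since $\Gamma\gamma-\sigma s\ge1$. The triangle inequality then yields $\sqrt{2\sigma I}\le\sqrt\Gamma(\|\beta\|+\sqrt2N)$. Next,
$$\|\beta\|^2=\int(1-n)\beta(\varphi_x-S)\,dx\le\frac{b^2}{2\Gamma}+1.04\|\beta\|\|S\|,$$
where $\int_0^1(1-n)^2G\,d\varphi\le b^2/(2\Gamma)$ follows from the substitution $\Gamma\varphi=b\sinh\xi$. With (7) this gives $\sqrt\Gamma\|\beta\|\le b/\sqrt2+0.69b^2/\Gamma$. The bound on Q follows. ∎

## V. Kink collisions

Let $\varphi=\varphi_v$, and suppose, for a contradiction, that $P^-\ge M$ at all times. Then
$$P\le M(\gamma-1),\qquad P^+\le M(\lambda-1+\lambda^{-1})\le\lambda/4 .\tag{12}$$

### A. Velocities $0<v\le3/5$

Here $\lambda\le2$. We show that the kinks come so close that the later repulsion violates (12).

An excursion to $|\varphi|=\sqrt2$ would require $E\ge\int|W'\varphi_x|\,dx\ge3M$. Hence $|\varphi|<\sqrt2$ and $W'^2\le\varphi^2$.

For $L>0$ define
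$$k(x)=\tfrac12\big[(L-x)^2+\sinh^2L-(\sinh L\cosh L+L-x)\tanh x\big]$$
on $[0,L]$, and $k=0$ for $x>L$. Put $k_0=k(0)=\frac12(L^2+\sinh^2L)$. On $[0,L]$,
$$-\tfrac12k'=i(x)+L-x,\qquad i(x)=\frac1{\cosh^2x}\int_x^L(L-y)\sinh y\cosh y\,dy .$$
In particular k is nonnegative, nonincreasing and convex.

On the outgoing ray from u, set
$$\Pi(u)=P(u)+k_0^{-1}\int kp^2dx .$$
Let $D=\partial_t+\partial_x$. Then $D\varphi=p$ and $\partial_tp^2=\frac12D(p^2-W'^2)$. The boundary term cancels $\dot P$, leaving
$$k_0\dot\Pi=-\tfrac12\int k'(p^2-W'^2)\,dx .$$
Now use $W'^2\le\varphi^2$ and the Hardy-type identity
$$-\tfrac12k'(p^2-\varphi^2)=(L-x)p^2+i\,(p-\varphi\coth x)^2+D(i\,\varphi^2\coth x).$$
The last term integrates to zero over $[0,L]$. By (4),
$$k_0\dot\Pi\ \ge\ \int(L-x)_+p^2dx\ \ge\ (LM-Z)_+ .\tag{13}$$

Since $\Pi\le E$, the middle term is integrable in time. It dominates $(L/k_0)\int kp^2dx$, so $\Pi(\infty)=P(\infty)\le M(\gamma-1)$.

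Let $\zeta=\log(1/v)+1.06$ and take $L>\zeta$. By (10) and (13), P cannot stay negative forever. So P vanishes at some time τ. There the convex function Z is minimal, and $Z(\tau)\le M\zeta$. Jensen's inequality and (4) give
$$\Pi(\tau)\ge M\gamma\,k(\zeta/\gamma)/k_0 .$$
After τ we have $\Pi\ge P=\dot Z\ge0$, and (13) forces $Z(\infty)\ge LM$. Multiplying (13) by 2Π and integrating, we obtain
$$(\gamma-1)^2\ \ge\ F:=\frac{\gamma^2k(\zeta/\gamma)^2}{k_0^2}+\frac{(L-\zeta)^2}{k_0}.\tag{14}$$

For $v\le0.52$ take $L=\zeta+1\ge2.71$. Then $k_0\le0.142e^{2L}$, so $F\ge0.114v^2$. But $(\gamma-1)^2\le0.108v^2$ in this range.

For $0.52\le v\le0.6$ take $L=3$, so $k_0=54.679$. Both sides of (14) increase with v. In the table, F is evaluated at the left end of each interval and $(\gamma-1)^2$ at the right end.

| v | ζ | k(ζ/γ) | F exceeds | (γ−1)² is at most |
|---|---|---|---|---|
| [0.52, 0.55] | 1.7139 | 5.363 | 0.043 | 0.039 |
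| [0.55, 0.575] | 1.6578 | 6.295 | 0.051 | 0.050 |
| [0.575, 0.59] | 1.6134 | 7.152 | 0.060 | 0.057 |
| [0.59, 0.6] | 1.5876 | 7.703 | 0.066 | 0.0625 |

So (14) fails for every $v\le3/5$.

### B. Locating a fast kink on a light ray

Let $\lambda\ge2$, and take a time u in range (B). Write $\psi(X)$ for the field on the outgoing ray from u, with $X=\lambda x$. By (4),
$$\int\psi'^2dX=M-\frac I\lambda,\qquad \int W'(\psi)^2dX\le M+\lambda I,\qquad \int X\psi'^2dX\le Z .\tag{15}$$
In particular $\int(\psi'-W'(\psi))^2dX\le Q$.

**Lemma 4.** *Let $0<r\le1/5$ and $\varphi_*=\sqrt{1-r}$. Suppose that*
$$\frac ZM+\frac12\log\frac1r+\frac{1-r}2+0.136+\frac{2Q}{r^2}\Big(1+\frac{0.214}{s\lambda}\Big)\le X_0<\frac{0.214}{r^2}.$$
*Let ℓ be the first point where $|\psi|=\varphi_*$, and put $T_1=\int_\ell^\infty\psi'^2dX$ and $T_2=\int_\ell^\infty W'(\psi)^2dX$. Then*
$$\ell\le X_0+1-\frac2{r^2}(T_1+T_2)\le X_0,\qquad T_1T_2\ge\frac{r^4}{16},\qquad T_1,T_2\le\frac14\Big(\sqrt Q+\sqrt{Q+r^2}\Big)^2 .$$

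*Proof.* For now let $\ell\le0.214/r^2$ be any number such that $|\psi|\le\varphi_*$ on $[0,\ell]$. Put $\mu=2r^2$ and $\rho=1+\mu(X-\ell)\ge0.572$. Define the even function Y by
$$Y(0)=0,\qquad Y'=\frac W{W'}\Big(1+\frac{5r^2}4\frac W{W'^2}\Big).$$
For $|\psi|\le\varphi_*$ we have $W/W'^2\le0.3/r^2$. Since $1.375^2\le2.5\sqrt{0.572}$, it follows that $W'Y'-W\ge\mu Y'^2/(4\sqrt\rho)$. Completing the square in ψ′ then gives, on $[0,\ell]$,
$$\frac d{dX}\big[2\sqrt\rho\,W(\psi)-\mu Y(\psi)\big]\le\rho\psi'^2+W'(\psi)^2 .$$
Integrate this, add the tails $T_1+T_2$, and apply (15):
$$2W(\psi(\ell))-\mu Y(\varphi_*)+T_1+T_2\le2M+Q+\mu Z-\mu\ell(M-I/\lambda).$$
Direct integration gives
$$4Y(\varphi_*)=\tfrac12\log\tfrac1r+\tfrac{1-r}2+\tfrac5{32}\big(\tfrac12+2r+r^2\log\tfrac1r-\tfrac52r^2\big),$$
and the last term is below 0.136. Dividing the previous inequality by μM, we find
$$\ell+\frac2{r^2}\big[T_1+T_2-2M+2W(\psi(\ell))\big]\le X_0 .$$
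The bracket is nonnegative by the Bogomolny inequality. Hence $|\psi|$ reaches $\varphi_*$ no later than $X_0$.

At the first such point, $\int_\ell^\infty\psi'W'(\psi)\,dX=M-W(\varphi_*)=r^2/4$. This gives the bound on ℓ. The Cauchy–Schwarz inequality gives $T_1T_2\ge r^4/16$ and $T_j\le r^2/4+\sqrt{QT_j}$, which is the last claim. ∎

Now follow the incoming ray from the point $X=\ell$ back to $x=0$, reached at some time w. Let $\chi(X)$ be the field on it, so that $\chi(0)=0$ and $|\chi(\ell)|=\varphi_*$. Equation (5) reads
$$P^-(w)=\frac1\lambda\int_0^\ell W'(\chi)^2dX+\lambda T_1,\qquad P^+(w)\ge\lambda\int_0^\ell\chi'^2dX+\frac{T_2}\lambda .\tag{16}$$
By (12), $\int\chi'^2dX\le1/4$. The total variation of χ is at least $2\max|\chi|-1$, so
$$\max|\chi|\le\tfrac12+\tfrac14\sqrt{X_0}.\tag{17}$$

### C. Velocities $3/5\le v\le12/13$

Here $2\le\lambda\le5$. Choose $b=0.1$ and $r=1/5$. Then (11) gives $Q\le0.00785$, and Lemma 4 applies with
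$$X_0=4.53+\log(\gamma/1.25)<5.35 .$$
It yields $T_1T_2\ge10^{-4}$ and $T_1,T_2\le0.0237$. By (17), $|\chi|<2/\sqrt3$. Hence $y=W'(\chi)^2$ lies in $[0,4/27]$.

On this interval the function $g=0.3-0.8y-2.1y^2$ is positive and satisfies
$$g^2+0.48y\le0.09 .$$
Indeed, $(0.09-g^2)/y=(0.8+2.1y)(0.6-0.8y-2.1y^2)$ is concave and is at least 0.48 at both ends. Also
$$\int_0^{\varphi_*}W'^2d\varphi\le0.074962,\qquad \int_0^{\varphi_*}W'^4d\varphi\le0.008501 .$$
Using $\chi'^2\ge2g|\chi'|-g^2$, we obtain
$$\int_0^\ell\big(\chi'^2-0.48W'(\chi)^2\big)dX\ge2\int_0^{\varphi_*}g\,d\varphi-0.09\ell\ge0.381-0.09\ell .$$

Bound the left side above by (16), (12) and $P^-(w)\ge1/4$, and insert the bound on ℓ from Lemma 4. This gives $\Delta(\lambda)\le0$, where
$$\Delta(\lambda)=0.381-0.09(X_0+1)+4.5(T_1+T_2)+\frac{T_2}{\lambda^2}-0.48\lambda^2T_1+0.12\lambda-\frac{\lambda^2-\lambda+1}{4\lambda^2}.$$

Regard $T_1,T_2$ as fixed numbers. At $\lambda=2$,
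$$\Delta(2)=-0.0642+2.58T_1+4.75T_2\ge-0.0642+0.02\sqrt{2.58\cdot4.75}>0.005 .$$
For $2\le\lambda\le5$ we use
$$\frac{d\log\gamma}{d\lambda}\le0.301,\qquad \frac14-\frac1{\lambda^2}\le\frac{\lambda-2}4,\qquad \frac{\lambda^2-\lambda+1}{4\lambda^2}\le\frac3{16}+\frac{\lambda-2}{128}.$$
They give
$$\Delta(\lambda)-\Delta(2)\ge(\lambda-2)\Big[0.12-3.36T_1-\frac{T_2}4-0.0271-\frac1{128}\Big]\ge-0.0005(\lambda-2).$$
Thus $\Delta(\lambda)>0$, a contradiction.

### D. Velocities $12/13\le v<1$

Here $\lambda\ge5$ and $\gamma\le0.52\lambda$. Choose $r^2=1/(10\lambda)$ and $b=r/2$. Then (11) gives $Q\le0.15r^2$, and Lemma 4 applies with
$$X_0=5.74+1.75\log(\lambda/5).$$
It yields $\lambda T_1\le0.054$.

At the bound (17), $|W'|$ equals $(X_0-4)(\sqrt{X_0}+6)/64$. This is at most $X_0^2/100$. For $X_0\le17$ this follows from $X_0-4\le X_0^2/16$, and for $X_0\ge17$ from $\sqrt{X_0}+6\le0.6X_0$. Therefore (16) gives
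$$P^-(w)\le0.054+\frac15\,e^{-(X_0-5.74)/1.75}\max\Big(\frac4{27}X_0,\ 10^{-4}X_0^5\Big).$$
For $X_0\ge5.74$, the first alternative is largest at $X_0=5.74$ and contributes less than 0.171. The second is largest at $X_0=8.75$ and contributes less than 0.184. Hence $P^-(w)<0.238<M$, again a contradiction.

### E. Completion of the proof

For every $v\in(0,1)$ we have found a time $t_1$ at which $\varphi_v$ has $P^-(t_1)<M$.

Both $P^+(t_1)$ and $P^-(t_1)$ are weakly lower semicontinuous, and their sum 2E converges as $t_0\to-\infty$. By Lemma 2, each of them therefore converges. So $P^-(t_1)\le(1-\delta)M$ for some $\delta>0$, both for $\varphi_v$ and for $\varphi^{t_0}$ with $t_0$ sufficiently negative. The monotonicity of $P^-$ and (2) give $\dot a\ge\delta$ for $t\ge t_1$.

For the behaviour as $v\to1$, apply Lemma 4 with $r=1/\lambda$ and $b=r/2$. Then $X_0=O(\log\lambda)$ and $T_1=O(\lambda^{-2})$. The unconditional bound $P^+\le2E$ gives $\max|\chi|=O(\sqrt{\log\lambda})$. Equation (16) yields $P^-(w)=O(\lambda^{-1}\log^4\lambda)$. This proves the theorem. ∎

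## VI. Conclusion

In the sector (−1,0,1), the half-line momentum increases monotonically, and at every initial velocity it eventually exceeds $E-M$. After that the middle vacuum expands at a rate bounded away from zero. The kinks are neither captured nor brought to rest by radiation. Whether one calls the outcome reflection or passage, there is no threshold in v at which the separation fails.

The condition $P^-(t_1)<M$ is open in the energy norm. The conclusion therefore also holds for small odd perturbations of the initial data.

The theorem does not give the exact final velocity or the asymptotic form of the radiation. At small v, Ref. [5] is more precise on these points. For $\gamma>3$ the energy permits additional kink–antikink pairs, and we have not excluded them. The kink–antikink sectors need other ideas, because the half-line momentum is not monotone there.
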